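\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\SP{\mathcal{P}}
\def\one{\mathbf{1}}

\title{Conjugacy classes of $SL_n(\C)$ on which every irreducible
character is $0$ or $\pm1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kostant proved that each irreducible character of a simple Lie group
equals $0$, $1$ or $-1$ on the Coxeter class. For every $n$, we find all
conjugacy classes of $SL_n(\C)$ with this property. The method is to view
powers of a matrix as edges of a graph, so that linear relations become
cycles, and then to use the structure theory of regular matroids to decide
what else can occur. The answer has two infinite families, one coming from
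complete bipartite graphs and one from cube roots of unity. Applications
are given to cyclotomic polynomials and to Toeplitz band matrices.
\end{abstract}

\section{Introduction}

Let $f\in\C[x]$ be monic of degree $n\ge0$ with $f(0)\ne0$. For a
partition $\lambda$ with at most $n$ parts, let $s_\lambda(f)$ denote the
Schur polynomial $s_\lambda$ evaluated at the roots of $f$. Call $f$ a
{\em sign polynomial} if
\[
s_\lambda(f)\in\{0,1,-1\}\quad\mbox{for every }\lambda .
\]
For example, $x^2+x+1$ is a sign polynomial: the value is $1$, $-1$ or $0$
according as $\lambda_1-\lambda_2\equiv0$, $1$ or $2\pmod 3$. The
irreducible characters of $SL_n(\C)$ are the $s_\lambda$. Hence they all
take values in $\{0,1,-1\}$ at $g$ exactly when the characteristic
polynomial of $g$ is a sign polynomial. Such polynomials have distinct
roots (Lemma 2.1), so each determines a single conjugacy class.

Littlewood and Richardson \cite{LR} showed that $x^n-1$ is a sign
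polynomial. Kostant \cite{Ko} proved the corresponding fact for the Coxeter
class of every simple group, and Kac \cite{Ka} found further classes of this
kind. Characters at polynomials of the form $F(x^m)$ are given by a
factorization theorem of Littlewood and Prasad; see \cite{Pr}. Hidaka and
Itoh \cite{HI} showed that the cyclotomic polynomial $\Phi_N$ is a sign
polynomial when $N$ has at most two odd prime factors. All of these are
sufficient conditions. Our purpose is to settle the converse problem, that
is, to find every sign polynomial. We know of no earlier solution or
conjectured list. The same problem for the symmetric groups was studied by
Olsson \cite{Ol} and solved by Morotti \cite{Mo}.

To give the answer, let $N_1\mid N_2\mid\dots\mid N_r\mid N$ with $r\ge0$,
and let $s$ be a monic divisor of $x^{N_1}-1$ in $\Z[x]$ (of $x^N-1$, if
$r=0$). Put
\begin{equation}\label{eq:desc}
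h_0=s,\qquad h_i=(x^{N_i}-1)/h_{i-1}\quad(1\le i\le r).
\end{equation}
We call $h_r$ a {\em descendant} of $s$ with period $N$. The descendants of
$1$ are called {\em chain polynomials}. Alternating products of this type
go back to Krasner and Ranulac \cite{KR}. A {\em seed} is a polynomial of
one of the two forms
\begin{align}
&C_{p,q}=\frac{(x^p-1)(x^q-1)}{x-1}, &&\gcd(p,q)=1,\label{eq:I}\\
&F(x^3)/F(x), &&\mbox{$F$ a chain polynomial with period prime to $3$.}
\label{eq:II}
\end{align}
Our main result, Theorem 6.4, says that the sign polynomials are precisely
the monic polynomials $\pm h(\pm x^m)$ with $m\ge1$ and $h$ a descendant of
a seed. For example, \eqref{eq:II} yields the element of order $24$ in
$SL_{10}(\C)$ with characteristic polynomial $(x^2+x+1)(x^8-x^4+1)$.

The starting point is an idea of Evans, Greene and Van Veen \cite{EGV}. To
compute the nullities of certain skew-symmetric Toeplitz band matrices, they
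rewrite the rows of a Vandermonde matrix in $k$-th and $(k+1)$-th roots of
unity as differences, regard these as the edges of a directed graph, and
count cycles. In Section 2, we apply this idea to arbitrary sets of
exponents, and find that $C_{p,q}$ is a sign polynomial.

In Section 3, the graph is replaced by a regular matroid with a cyclic
symmetry, which exists for every sign polynomial. The link between Schur
values and unimodularity is the one used in \cite{HI}, and the matroids of
the polynomials $\Phi_N$ were studied by Martin and Reiner \cite{MR}.
Section 4 treats the seeds \eqref{eq:II}. Theorem 5.3, the main result of
Section 5, shows that when there are no short circuits or cocircuits, the
graph of Section 2 is the only possibility. Its proof uses Seymour's
decomposition theorem \cite{Se}. The classification is completed in
Section 6 and applied in Section 7. We do not treat simple groups of types
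other than $A$.

\section{The directed graph $G(\Lambda)$}

The numbers $\ell_i=\lambda_i+n-i$ run over all sets of $n$ distinct
nonnegative integers as $\lambda$ varies. We have
\begin{equation}\label{eq:det}
s_\lambda(f)=\pm\det(x^{\ell_1},\dots,x^{\ell_n}),
\end{equation}
where the powers of $x$ are written in the basis $1,x,\dots,x^{n-1}$ of
$\C[x]/(f)$. When the roots are distinct, this is the formula for
$s_\lambda$ as a quotient of two alternants. The general case follows by
continuity.

\begin{lem}
A sign polynomial lies in $\Z[x]$ and divides $x^N-1$ for some $N$.
\end{lem}

\begin{proof}
The coefficients of $f$ are the numbers $\pm s_{(1^k)}(f)$. By Cramer's rule
and \eqref{eq:det}, the coordinates of each $x^\ell$ lie in $\{0,1,-1\}$.
Thus the unit $x$ of $\C[x]/(f)$ has only finitely many distinct powers.
\end{proof}

Fix coprime $p$ and $q$. For a finite set $\Lambda$ of nonnegative integers,
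let $G(\Lambda)$ be the directed graph with vertices
$a_0,\dots,a_{p-1},b_0,\dots,b_{q-1}$ and edges
\begin{equation}\label{eq:edge}
a_{\ell\bmod p}\rightarrow b_{\ell\bmod q},\qquad \ell\in\Lambda .
\end{equation}
Cycles and trees refer to the underlying undirected multigraph. For
$\Lambda=\{0,\dots,pq-1\}$, this is the complete bipartite graph $K_{p,q}$.

\begin{thm}
The linear relations modulo $C_{p,q}$ among the $x^\ell$, $\ell\in\Lambda$,
form the cycle space of $G(\Lambda)$. The value $s_\lambda(C_{p,q})$ is
$\pm1$ if $G(\{\ell_1,\dots,\ell_n\})$ is a tree, and $0$ otherwise.
\end{thm}

\begin{proof}
As $C_{p,q}$ is the least common multiple of $x^p-1$ and $x^q-1$, the map
$h\mapsto(h,-h)$ embeds $\Q[x]/(C_{p,q})$ in
$\Q[x]/(x^p-1)\oplus\Q[x]/(x^q-1)$. Name the monomial bases of the two
summands $a_i$ and $b_j$. Then $x^\ell$ is sent to the difference
$a_{\ell\bmod p}-b_{\ell\bmod q}$, which proves the first statement.

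Here $n=p+q-1$, so a graph with $n$ edges either has a cycle or is a
spanning tree. In the first case the determinant \eqref{eq:det} vanishes.
In the second, each further edge closes a cycle, so every power of $x$ is an
integer combination of the $x^{\ell_i}$. These then form a basis of
$\Z[x]/(C_{p,q})$, and the determinant is $\pm1$.
\end{proof}

For example, take $C_{2,3}=x^4+x^3-x-1$. For $\lambda=(1)$, the exponents
$4,2,1,0$ give a tree, and the value is $-1$. For $\lambda=(1,1)$, the
exponents $4,3,1,0$ give a cycle through $a_0,b_0,a_1,b_1$, and the value
is $0$.

\section{The matroid $M(f,N)$}

Our reference for matroids is \cite{Ox}. A nonzero vector in a subspace
$R\subset\Q^E$ is {\em minimal} if every vector of $R$ supported within its
support is a multiple of it. The subspace is {\em regular} if each minimal
vector is proportional to a vector with entries in $\{0,1,-1\}$. Let $R$ be
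the space of linear relations of a finite list of vectors. We need the
following standard facts \cite{Tu}, \cite[Chapters 6 and 10]{Ox}.

\begin{itemize}
\item[(R1)] $R$ is regular if and only if all bases chosen from the list
have the same determinant up to sign.
\item[(R2)] Regularity is preserved by passing to $R^\perp$, by direct sums,
by deleting, repeating or negating a vector, and by passing to the quotient
modulo a vector of the list.
\item[(R3)] If $R$ is regular, then the matroid of the list is regular. In
particular, it is binary and has no minor isomorphic to the Fano matroid
$F_7$. The matroid determines $R$ up to sign changes of coordinates.
\end{itemize}

Let $f\in\Z[x]$ be a monic divisor of $x^N-\epsilon$, where $\epsilon=\pm1$.
Write $R(f,N)$ for the space of relations among $1,x,\dots,x^{N-1}$ in
$\Q[x]/(f)$, and $M(f,N)$ for the matroid of this list. Since
$x^{j+N}=\pm x^j$, we may take the ground set to be $\Z/N$. Multiplication
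by $x$ shows that $j\mapsto j+1$ is an automorphism of $M(f,N)$. By
\eqref{eq:det} and (R1),
\begin{equation}\label{eq:crit}
\mbox{$f$ is a sign polynomial if and only if $R(f,N)$ is regular.}
\end{equation}

\begin{lem}
Let $f^*=(x^N-\epsilon)/f$. Then $R(f^*,N)=R(f,N)^\perp$, so that $M(f^*,N)$
is the dual of $M(f,N)$. If $f$ is a sign polynomial, so is $f^*$.
\end{lem}

\begin{proof}
Make the monomial basis of $\C[x]/(x^N-\epsilon)$ orthonormal.
Multiplication by $x$ is then unitary, with distinct eigenvalues. The
complexified relation spaces are the ideals $(f)$ and $(f^*)$. They are
spanned by the eigenvectors belonging to the roots of $f^*$ and of $f$,
respectively. Now apply (R2) and \eqref{eq:crit}.
\end{proof}

From now on, a sign in front of a polynomial is the one that makes it monic.

\begin{lem}
Let $F\in\Z[x]$ be a monic divisor of $x^L\pm1$. Then $\pm F(\pm x^m)$ is a
sign polynomial if and only if $F$ is.
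\end{lem}

\begin{proof}
Negating the roots multiplies $s_\lambda$ by $(-1)^{|\lambda|}$. Sorting the
exponents modulo $m$ shows that $R(F(x^m),mL)$ is the direct sum of $m$
copies of $R(F,L)$.
\end{proof}

\begin{lem}
Suppose that $M(f,N)$ has $m$ connected components. Then $m\mid N$ and
$f=F(x^m)$, where $M(F,N/m)$ is connected. Conversely, if $f$ is a
polynomial in $x^d$ with $1<d\mid N$, then $M(f,N)$ is disconnected.
\end{lem}

\begin{proof}
Translations permute the components, which are therefore the residue classes
modulo $m$. The restriction of a relation to a component is again a
relation. Hence the terms of $f$ with degree divisible by $m$ add up to a
multiple of $f$. This multiple has degree at most $n$ and constant term
$f(0)$, so it equals $f$. The remaining statements follow from the direct
sum in the proof of Lemma 3.2.
\end{proof}

\section{Properties of the polynomials $F(x^3)/F(x)$}

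Let $u_0,u_1,u_2$ span a plane, with $u_0+u_1+u_2=0$. Given a list
$(w_e)_{e\in E}$ with relation space $R$, the list $(u_i\otimes w_e)$ has
relation space
\[
R^\triangle=\{(c_0,c_1,c_2)\in(\Q^E)^3:\ c_0-c_1\in R,\ c_1-c_2\in R\}.
\]
For $c\in R^\triangle$, write $c(e)=(c_0(e),c_1(e),c_2(e))$. Put
$\one=(1,1,1)$.

\begin{lem}
Let $F\in\Z[x]$ be a monic divisor of $x^L-\epsilon$, where $3\nmid L$. Then
$f=F(x^3)/F(x)$ is a polynomial dividing $x^{3L}-\epsilon$, and $R(f,3L)$
equals $R(F,L)^\triangle$ up to the order and signs of the coordinates.
\end{lem}

\begin{proof}
Cubing permutes the roots $\zeta$ of $F$. So the roots of $f$ are the
products $\omega\zeta$, with $\omega$ a primitive cube root of unity, and
these are distinct. Thus $x\mapsto u\otimes y$ is an isomorphism from
$\Q[x]/(f)$ to $\Q[u]/(\Phi_3)\otimes\Q[y]/(F)$. It takes $x^j$ to
$\pm u^{j\bmod3}\otimes y^{j\bmod L}$.
\end{proof}

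Let $\SP$ be the class of relation spaces that can be built from the empty
list by the following operations: adjoining a zero vector, adjoining a
vector independent of the others, repeating a vector, and repeating a
coordinate in every relation. Orthogonal complementation interchanges the
first two operations, and also the last two. So $\SP$ is closed under
$R\mapsto R^\perp$.

\begin{lem}
If $R\in\SP$, then $R^\triangle$ is regular.
\end{lem}

\begin{proof}
The first three operations preserve the regularity of $R^\triangle$, by
(R2). Suppose then that $R^\triangle$ is regular and that $S$ arises from
$R$ by replacing a coordinate $e$ by two copies $e',e''$. The vectors of
$S^\triangle$ are obtained from the vectors $d\in R^\triangle$ by placing
$d(e)$ at $e'$ and $d(e)+t\one$ at $e''$, with $t$ arbitrary. For
$c\in S^\triangle$, let $c'$ and $c''$ be the vectors of $R^\triangle$
obtained by dropping $e''$ and $e'$, respectively.

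Let $c$ be minimal. The vector equal to $\one$ at $e'$ and zero elsewhere
lies in $S^\triangle$, and likewise for $e''$. We may assume that $c$ is a
multiple of neither. Then each of $c(e')$ and $c(e'')$ has a zero entry, and
it follows that $c'\ne0$. By symmetry, assume that $c(e')$ has at least as
many zeros as $c(e'')$.

We claim that $c'$ is minimal. Let $d\in R^\triangle$ be supported within
the support of $c'$. If $c(e'')$ has just one zero, choose $t$ so that
$d(e)+t\one$ vanishes in that position. Otherwise $c(e')$ and $c(e'')$ have
a zero in common, hence are equal, and we choose $t=0$. Either way, $d$
extends to a vector supported within the support of $c$. So $d$ is a
multiple of $c'$, as claimed.

Scale $c$ so that $c'$ has entries in $\{0,1,-1\}$. Since $c(e'')$ has a
zero, its entries are differences of entries of $c(e')$. They lie in
$\{0,1,-1\}$, except possibly when $c(e')$ is a permutation of $(0,1,-1)$
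and $c(e'')$ is a permutation of $\pm(0,1,2)$. In that case both triples
have one zero, so the claim also shows that $c''$ is minimal. This
contradicts the regularity of $R^\triangle$.
\end{proof}

\begin{thm}
Every seed \eqref{eq:II} is a sign polynomial.
\end{thm}

\begin{proof}
Let $F=h_r$ be given by \eqref{eq:desc} with $s=1$ and period $L$. The space
$R(1,N)$ belongs to a list of zero vectors. Passing from $R(h_{i-1},N_i)$ to
$R(h_i,N_i)$ takes an orthogonal complement, by Lemma 3.1. Replacing $N_i$
by a multiple repeats vectors. Hence $R(F,L)\in\SP$, and the theorem follows
from Lemmas 4.1 and 4.2.
\end{proof}

\begin{lem}
If $R^\triangle$ is regular, then $R$ is regular and its matroid has no
minor isomorphic to $M(K_4)$.
\end{lem}

\begin{proof}
The sublist $(u_0\otimes w_e)$ has relation space $R$, so $R$ is regular.
Deleting or contracting $w_e$ amounts to deleting or contracting the three
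vectors $u_i\otimes w_e$. By (R2) and (R3), it suffices to show that
$R^\triangle$ is not regular when the $w_e\in\Z^4$ are the signed incidence
vectors of the six edges of $K_4$.

The vectors $u_i\otimes w_e$, with $i\in\{0,1\}$ and $e$ in a spanning tree,
form a basis of the lattice generated by the whole list. Let $A_0,A_1,A_2$
be the perfect matchings of $K_4$, and consider instead the six vectors
$u_i\otimes w_e$ with $e\in A_i$. A nontrivial relation among them would
give a nonzero $y\in\Q^4$ in the span of each $A_i$. Then $y_j+y_k=0$ for
all $j\ne k$, which is impossible. So the six vectors are independent.
Modulo $2$, however, the three matchings have the same sum, so the six
vectors add up to zero. Their determinant is thus even and nonzero, and (R1)
applies.
\end{proof}

\section{Regular matroids with a cyclic symmetry}

Let $M$ be a binary matroid on $E$, represented over $\F_2$, with rank
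function $r$ and dual rank function $r^*$. For $X\subset E$, put
\[
\kappa(X)=\dim\bigl(\langle X\rangle\cap\langle E\setminus X\rangle\bigr)
=r(X)+r^*(X)-|X|.
\]
This function is the same for $M$ and its dual, and it satisfies
\begin{align}
\kappa(X\cap Y)+\kappa(X\cup Y)&\le\kappa(X)+\kappa(Y),\label{eq:sub}\\
\kappa(X\setminus Y)+\kappa(Y\setminus X)&\le\kappa(X)+\kappa(Y).
\label{eq:pos}
\end{align}
Note that $\kappa(X)=|X|$ exactly when $X$ contains no circuit and no
cocircuit. The matroid is {\em $3$-connected} if
$\kappa(X)\ge\min(2,|X|,|E\setminus X|)$ for all $X$. It is {\em internally
$4$-connected} if in addition $\kappa(X)\ge3$ whenever
$|X|,|E\setminus X|\ge4$. A {\em triangle} is a circuit of size $3$.

Let $M[X]$ be the matroid on $X\cup T$, where $T$ consists of the nonzero
vectors of $\langle X\rangle\cap\langle E\setminus X\rangle$, adjoined as
new elements. By the modular law, a subset of $X$ has the same value of
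$\kappa$ in $M[X]$ as in $M$. Automorphisms of a binary matroid are induced
by linear maps, so those that preserve $X$ act on $M[X]$.

We use three published results. The first two are due to Seymour \cite{Se}
and the third to Whitney; see \cite[Chapters 5, 7--9 and 13]{Ox}.

\begin{itemize}
\item[(S1)] Suppose that $M$ is connected, $\kappa(X)=1$ and
$|X|,|E\setminus X|\ge2$, or that $M$ is $3$-connected, $\kappa(X)=2$ and
$|X|,|E\setminus X|\ge4$. Then $M[X]$ is isomorphic to a minor of $M$.
\item[(S2)] An internally $4$-connected regular matroid is graphic,
cographic, or isomorphic to $R_{10}$. The last has ten elements, rank $5$,
and no triangles.
\item[(S3)] A $3$-connected graphic matroid with at least four elements
comes from a simple $3$-connected graph, and each automorphism of the
matroid comes from an automorphism of that graph.
\end{itemize}

Call $Y\subset E$ a {\em good orbit} if $|Y|\ge4$, if $\kappa(A)=3$ for each
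$3$-element subset $A$ of $Y$, and if some automorphism $\sigma$ of $M$
permutes $Y$ in a single cycle.

\begin{lem}
Let $M$ be internally $4$-connected and regular, with a good orbit $Y$.
Suppose that $T=E\setminus Y$ is empty, a single element, or a triangle.
Then $T$ is empty, and $M$ or its dual is $M(K_{p,q})$ with $\gcd(p,q)=1$.
Given $y\in Y$, the vertices can be named so that $\sigma^\ell y$ is the
edge \eqref{eq:edge}.
\end{lem}

\begin{proof}
If $M=R_{10}$, then $|T|\le1$, and $\sigma$ gives an element of order $9$ or
$10$ in $GL_5(\F_2)$. There is none, because $\Phi_9$ is irreducible of
degree $6$ over $\F_2$, and an element of order $5$ has a centralizer of
order $15$. By (S2) and (S3), $M$ or its dual therefore comes from a simple
$3$-connected graph $\Gamma$ on which $\sigma$ acts. Since $Y$ is good, no
vertex of degree $3$ has all its edges in $Y$.

Suppose that $T$ is not empty. In $\Gamma$, it is an edge, a $3$-cycle, or a
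cut with three edges. In the last case, it consists of the edges at one
vertex $w$. Indeed, otherwise each side of the cut would contain at least
three edges, since $\Gamma$ is simple with minimum degree at least $3$. The
edges of one side together with one edge of $T$ would then share at most
three vertices with the remaining edges, contrary to internal
$4$-connectivity.

Let $U$ be the set of endpoints of the edges of $T$, omitting $w$ in the
last case. Then $|U|\le3$ and $\sigma U=U$. Some edge of $Y$ meets $U$, so
all of them do. A vertex not incident with $T$ would thus have all its
neighbors in $U$ and all its edges in $Y$, which is impossible. Hence
$\Gamma$ has at most four vertices. This forces $\Gamma=K_4$ and $|Y|=3$, a
contradiction.

So $T$ is empty. Let $y$ have endpoints $a$ and $b$. If these were in the
same orbit of $\sigma$, all degrees would be at most $2$. Thus they lie in
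different orbits, of sizes $p$ and $q$, and the edges are given by
\eqref{eq:edge} with $a_i=\sigma^ia$ and $b_j=\sigma^jb$. As $\Gamma$ is
connected, $\gcd(p,q)=1$.
\end{proof}

The next two proofs compare a smallest separating set with its translates.
This is the method of atoms, familiar from the study of vertex-transitive
graphs \cite{Wa}.

\begin{lem}
Let $M$ be $3$-connected and regular, with a good orbit $X$ such that
$|E\setminus X|\le1$. Then $M$ is internally $4$-connected.
\end{lem}

\begin{proof}
We first show that $\kappa(A)=3$ for every $3$-element set $A$. If not, then
$E=X\cup\{e\}$, and after dualizing if necessary, $e$ lies in a triangle.
Applying $\sigma$, we see that $X$ is a union of pairs of vectors
$\{a,a+e\}$. Modulo $e$, the pairs give distinct nonzero vectors. If these
are independent, each pair has $\kappa\le1$, contrary to $3$-connectivity.
If not, take a minimal dependent set of pairs, and contract one element from
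each of them except three. The three remaining pairs and $e$ form $F_7$,
contrary to regularity.

Now suppose that the lemma fails. Choose $Y$ of least size with
$\kappa(Y)=2$ and $|Y|,|E\setminus Y|\ge4$. Then $|Y|\le|E|/2$, and
\begin{equation}\label{eq:small}
\kappa(A)\ge\min(|A|,3)\quad\mbox{whenever }|A|<|Y|.
\end{equation}
By (S1), the matroid $M[Y]$ on $Y\cup T$ is regular, and $T$ is a triangle.
No $y\in Y$ lies in $\langle T\rangle$, for then
$\kappa(Y\setminus\{y\})\le2$, contrary to \eqref{eq:small}. So $M[Y]$ is
simple. If $|Y|=4$, then $r(Y)+r^*(Y)=6$ gives $r(Y)=3$, whence $M[Y]=F_7$.
Therefore $|Y|\ge5$.

Next we show that $M[Y]$ is internally $4$-connected. Given a partition of
$Y\cup T$ into two parts, let $B$ be the part with $|B\cap T|\le1$, and put
$A=B\cap Y$. The other part spans $T$, so $\kappa(B)\ge\kappa(A)$. If $A=Y$
or $|A|=2$, then $\kappa(B)\ge2$ and one part has at most three elements. If
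$3\le|A|<|Y|$, then $\kappa(B)\ge3$. If $|A|\le1$, then $B$ is independent
and is spanned by the other part, so $\kappa(B)=|B|$. This covers all cases.

Finally, suppose that $Y'=\sigma^jY$ meets $Y$ but differs from it. By
\eqref{eq:pos} and \eqref{eq:small}, $|Y\setminus Y'|\le2$. Then
$|Y\cap Y'|\ge3$, so $\kappa(Y\cap Y')\ge3$. At least three elements lie
outside $Y\cup Y'$, so $\kappa(Y\cup Y')\ge2$. This contradicts
\eqref{eq:sub}. Hence the sets $\sigma^jY$ are pairwise equal or disjoint.
It follows that $Y\subset X$, and that a power of $\sigma$ permutes $Y$ in a
single cycle. Thus $Y$ is a good orbit in $M[Y]$ whose complement is a
triangle, contrary to Lemma 5.1.
\end{proof}

\begin{thm}
Let $M$ be a connected regular matroid on $\Z/N$ that is invariant under
translation and has no circuit or cocircuit of size at most $3$. Then $N=pq$
with $\gcd(p,q)=1$, and $M$ or its dual is the cycle matroid of $K_{p,q}$,
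with edges labeled by \eqref{eq:edge}.
\end{thm}

\begin{proof}
The set $\Z/N$ is a good orbit. By Lemmas 5.2 and 5.1, it suffices to show
that $M$ is $3$-connected. If it is not, choose $X$ of least size with
$\kappa(X)=1$ and $2\le|X|\le N/2$. The hypothesis gives $|X|\ge4$.

Suppose that a translate $X'\ne X$ meets $X$. By \eqref{eq:pos} and the
choice of $X$, we have $|X\setminus X'|=1$. Then $\kappa(X\cap X')\ge2$ and
$\kappa(X\cup X')\ge1$, contrary to \eqref{eq:sub}. So $X$ is a coset of a
subgroup, and hence a good orbit in $M[X]$.

The matroid $M[X]$ has one element outside $X$, and it is regular by (S1).
It is $3$-connected, because $\kappa(A)\ge\min(|A|,2)$ for each proper subset
$A$ of $X$. By Lemma 5.2, it is internally $4$-connected. This contradicts
Lemma 5.1.
\end{proof}

\section{Determination of the sign polynomials}

In the three lemmas below, $f$ is a sign polynomial dividing $x^N-\epsilon$,
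and $M=M(f,N)$ is connected. Say that $(f,N)$ {\em comes from} $s$ if one of
the polynomials $f(x)$, $\pm f(-x)$ is a descendant of $s$ with period $N$.
We record three reductions.

\begin{itemize}
\item[(A)] If $N=1$, then $f$ is $1$ or $x\pm1$, so $(f,N)$ comes from $1$.
\item[(B)] If $N>1$ and $(f^*,N)$ comes from $s$, then so does $(f,N)$. To
see this, replace $x$ by $-x$ if necessary, so that $f^*$ is a descendant of
$s$ dividing $x^N-1$. Connectivity gives $f^*\ne1$. Hence $\epsilon=1$ and
$f=(x^N-1)/f^*$.
\item[(C)] If $M$ has a circuit of size $2$, then $x^j\equiv\pm1\pmod f$ for
some $0<j<N$. So $f$ divides $x^{N'}\pm1$ with $N'=\gcd(j,N)<N$. The matroid
$M(f,N')$ is obtained from $M$ by deleting parallel elements, and it is
connected. If $(f,N')$ comes from $s$, then so does $(f,N)$.
\end{itemize}

\begin{lem}
If $M$ has no $M(K_4)$ minor, then $(f,N)$ comes from $1$.
\end{lem}

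\begin{proof}
A connected binary matroid without an $M(K_4)$ minor is the matroid of a
series-parallel network \cite{Br}. If it has at least two elements, it
therefore has a circuit or cocircuit of size $2$. The hypothesis passes to
duals and minors, so the lemma follows from (A)--(C) by induction on $N$.
\end{proof}

\begin{lem}
If $M$ has a triangle but no circuit of size $2$, then $(f,N)$ comes from a
seed \eqref{eq:II}.
\end{lem}

\begin{proof}
After a translation, the triangle gives a relation
\[
1+\alpha x^i+\beta x^j\equiv0\pmod f,\qquad 0<i<j<N,
\]
where $\alpha,\beta=\pm1$ by regularity. For each root $\xi$ of $f$, three
numbers of absolute value $1$ thus add up to zero. So $\alpha\xi^i$ and
$\beta\xi^j$ are primitive cube roots of unity. As $f$ has distinct roots,
$x^{3i}\equiv\alpha$ and $x^{3j}\equiv\beta$. There is no circuit of size
$2$, so $N$ divides $3i$ and $3j$. Hence $N=3L$ and $i=L$.

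Now $\xi^L$ has order $3$ or $6$ for every root $\xi$. If $3\mid L$, then
each irreducible factor of $f$ is some $\Phi_d$ with $9\mid d$. Then $f$ is a
polynomial in $x^3$, contrary to Lemma 3.3. So $3\nmid L$, and each
irreducible factor has the form $\Phi_{3d}=\Phi_d(x^3)/\Phi_d(x)$ with
$3\nmid d$. Consequently $f=F(x^3)/F(x)$, where $F$ divides $x^L-\epsilon$.

By Lemmas 4.1 and 4.4, $F$ is a sign polynomial and $M(F,L)$ has no $M(K_4)$
minor. By Lemma 3.3, $M(F,L)$ is connected, since $M$ is. By Lemma 6.1, $F$
becomes a chain polynomial with period $L$ after replacing $x$ by $-x$ if
necessary. The same replacement turns $f$ into a seed \eqref{eq:II} dividing
$x^N-1$.
\end{proof}

\begin{lem}
Let $N=pq$ with $p,q\ge2$ coprime. If $M$ is the cycle matroid of $K_{p,q}$,
labeled by \eqref{eq:edge}, then $(f,N)$ comes from $C_{p,q}$.
\end{lem}

\begin{proof}
The edges at $a_0$ form a cocircuit. So there is a linear form $\varphi$ on
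$\Q[x]/(f)$, unique up to a scalar, such that $\varphi(x^j)\ne0$ exactly when
$p\mid j$. By uniqueness, $\varphi(x^{j+p})=\alpha\varphi(x^j)$ for a
constant $\alpha$, and $\alpha=\pm1$ because $x$ has finite order. The
sequence $\varphi(x^j)$ satisfies the linear recurrence given by $f$, and its
minimal recurrence is given by $x^p-\alpha$. Hence $x^p-\alpha$ divides $f$.
Likewise $x^q-\beta$ divides $f$ for some $\beta=\pm1$.

Both binomials divide $x^{pq}-\epsilon$, so $\alpha^q=\beta^p$. We may assume
that $p$ is odd. Replacing $x$ by $\alpha x$ then makes $\alpha=\beta=1$.
Thus $C_{p,q}$ divides $f$. The two are equal, since the degree of $f$ is the
rank $p+q-1$ of $M$.
\end{proof}

\begin{thm}
A monic polynomial $f$ with $f(0)\ne0$ is a sign polynomial if and only if
\[
f(x)=\pm h(\pm x^m),
\]
where $m\ge1$ and $h$ is a descendant of a seed \eqref{eq:I} or
\eqref{eq:II}. The classes of $SL_n(\C)$ on which every irreducible
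character is $0$ or $\pm1$ correspond bijectively to those $f$ in this list
with degree $n$ and $f(0)=(-1)^n$.
\end{thm}

\begin{proof}
Seeds are sign polynomials by Theorems 2.2 and 4.3. By Lemmas 3.1 and 3.2,
so is every polynomial in the list.

Conversely, let $f$ be a sign polynomial. By Lemmas 2.1, 3.2 and 3.3, we may
assume that $f$ divides $x^N-\epsilon$ and that $M(f,N)$ is connected. We
show by induction on $N$ that $(f,N)$ comes from a seed. Since $1$ is a seed
\eqref{eq:II}, the case $N=1$ is (A). For $N>1$, we are free by (B) to
replace $M(f,N)$ by its dual. If either has a circuit of size $2$, apply (C)
and the induction hypothesis. Failing that, if either has a triangle, apply
Lemma 6.2. In the remaining case, apply Theorem 5.3 and Lemma 6.3.

The last statement follows because $f$ has distinct roots.
\end{proof}

\section{Applications of the classification}

A product $f$ of cyclotomic polynomials can be written uniquely as
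$\prod_d(x^d-1)^{e_d}$ with $e_d\in\Z$. Let $D(f)=\{d:e_d\ne0\}$, ordered by
divisibility. For a descendant $h=h_r$ as in \eqref{eq:desc},
\begin{equation}\label{eq:D}
D(h)\subset D(s)\cup\{N_1,\dots,N_r\},
\end{equation}
and each member of $D(s)$ divides every $N_i$.

\begin{thm}
If $f$ is a sign polynomial, then the odd parts of the members of $D(f)$ lie
in the union of two chains.
\end{thm}

\begin{proof}
For a seed $s$, the set $D(s)$ lies in $\{1,p,q\}$ or in $D(F)\cup3D(F)$, so
it is a union of two chains. By \eqref{eq:D}, so is $D(h)$. The substitution
of $\pm x^m$ replaces each $d$ by $md$, or by $md$ and $2md$.
\end{proof}

The next theorem recovers the result of \cite{HI} and shows that its
hypothesis is necessary.

\begin{thm}
The polynomial $\Phi_N$ is a sign polynomial if and only if $N$ has at most
two odd prime factors.
\end{thm}

\begin{proof}
We have $\Phi_N=\pm\Phi_k(\pm x^m)$ for some $m$, where $k$ is the product of
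the odd primes dividing $N$. The polynomials $\Phi_1$ and $\Phi_p$ are chain
polynomials, and $\Phi_{pq}=(x^{pq}-1)/C_{p,q}$. On the other hand, three odd
prime factors $p$ of $N$ give three members $N/p$ of $D(\Phi_N)$ whose odd
parts are pairwise incomparable. Theorem 7.1 excludes this.
\end{proof}

The seeds \eqref{eq:II} cannot be omitted from Theorem 6.4.

\begin{thm}
The polynomial $f=\Phi_3\Phi_{24}$ is a sign polynomial. It does not have the
form $\pm h(\pm x^m)$ with $h$ a descendant of any $C_{p,q}$.
\end{thm}

\begin{proof}
It is the seed \eqref{eq:II} for $F=(x^8-1)(x-1)/(x^4-1)$. It has a nonzero
linear term, so $m$ would have to be $1$. Both $D(f(x))$ and $D(f(-x))$
contain the incomparable pairs $\{3,4\}$ and $\{8,12\}$. By \eqref{eq:D}, a
descendant of $C_{p,q}$ admits at most one such pair.
\end{proof}

We close by returning to Toeplitz matrices. The skew-symmetric band matrices
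of \cite{EGV} arise, up to transposition, from the case $f=C_{k,k+1}$ of the
following theorem.

\begin{thm}
Let $f=\sum f_ix^i$ be a sign polynomial of degree $n$, and let $0\le k\le n$.
The $m\times m$ Toeplitz band matrix $(f_{k+i-j})$ has determinant $0$ or
$\pm1$, and it has the same nullity over every field. For $f=C_{p,q}$, this
nullity is the number of independent cycles of $G(\Lambda)$, where
\[
\Lambda=\{0,\dots,k-1\}\cup\{m+k,\dots,m+n-1\}.
\]
\end{thm}

\begin{proof}
Over any field, a null vector is a polynomial $g$ of degree less than $m$
such that $fg$ involves only exponents in $\Lambda$. So the nullity is the
dimension of the space of relations modulo $f$ among the $x^\ell$ with
$\ell\in\Lambda$. By \eqref{eq:det}, powers of $x$ that are independent over
$\Q$ extend to a basis of $\Z[x]/(f)$, and so remain independent over every
field. Hence the nullity does not depend on the field. In particular, a
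nonzero determinant has no prime factor. The last statement follows from
Theorem 2.2.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} T. Brylawski, A combinatorial model for series-parallel
networks, Trans. Amer. Math. Soc. 154 (1971), 1--22.

\bibitem{EGV} R. Evans, J. Greene and M. Van Veen, Nullities for a class of
skew-symmetric Toeplitz band matrices, arXiv preprint, 2020.

\bibitem{HI} M. Hidaka and M. Itoh, The Schur polynomials in all primitive
$n$th roots of unity, arXiv preprint, 2024.

\bibitem{Ka} V. G. Kac, Simple Lie groups and the Legendre symbol, in:
Algebra, Carbondale 1980, Lecture Notes in Math. 848, Springer, 1981.

\bibitem{Ko} B. Kostant, On Macdonald's $\eta$-function formula, the
Laplacian and generalized exponents, Adv. Math. 20 (1976), 179--212.

\bibitem{KR} M. Krasner and B. Ranulac, Sur une propri\'et\'e des polyn\^omes
de la division du cercle, C. R. Acad. Sci. Paris 204 (1937), 397--399.

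\bibitem{LR} D. E. Littlewood and A. R. Richardson, Immanants of some special
matrices, Quart. J. Math. 5 (1934), 269--282.

\bibitem{MR} J. Martin and V. Reiner, Cyclotomic and simplicial matroids,
Israel J. Math. 150 (2005), 229--240.

\bibitem{Mo} L. Morotti, Sign conjugacy classes of the symmetric groups,
Electron. J. Combin. 22 (2015), no. 3.

\bibitem{Ol} J. B. Olsson, Sign conjugacy classes in symmetric groups,
J. Algebra 322 (2009), 2793--2800.

\bibitem{Ox} J. Oxley, Matroid Theory, 2nd ed., Oxford University Press,
2011.

\bibitem{Pr} D. Prasad, A character relationship on $GL_n(\C)$, Israel
J. Math. 211 (2016), 257--270.

\bibitem{Se} P. D. Seymour, Decomposition of regular matroids, J. Combin.
Theory Ser. B 28 (1980), 305--359.

\bibitem{Tu} W. T. Tutte, Lectures on matroids, J. Res. Nat. Bur. Standards
69B (1965), 1--47.

\bibitem{Wa} M. E. Watkins, Connectivity of transitive graphs, J. Combin.
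Theory 8 (1970), 23--29.

\end{thebibliography}

\end{document}
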